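\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf A Model for Lepton Mixing without Vacuum Alignment\\[2mm]
from a Completely Broken $S_4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
\noindent
We construct a see-saw model in which all right-handed leptons are singlets
of $A_4\subset S_4$ and a single real flavon breaks the symmetry in the
neutrino sector. No vacuum alignment is assumed. For arbitrary flavon
directions one neutrino is massless, lepton mixing conserves CP, and
$(m_\nu)_{\mu\mu}=(m_3-m_2)^2/(m_3+m_2)$. This sum rule excludes the inverted
spectrum and determines the atmospheric angle:
$\sin^2\theta_{23}=0.527\pm0.003$ for $\delta=\pi$. Four real parameters
describe the neutrino masses and the mixing matrix, although no CP symmetry
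is imposed. In a renormalizable completion the sum rule holds at tree level
to all orders in the flavon fields, up to terms of order $m_e^2/m_\mu^2$.
Two special vacua reduce the number of parameters to three and to two. The
second gives $\sin^2\theta_{12}=0.299$ and places all six oscillation
parameters inside the $1\sigma$ ranges of two global fits that include the
2026 JUNO data.
\end{abstract}
\end{titlepage}

\section{Introduction}

Discrete flavor symmetries have been applied to lepton mixing for more than
twenty years, and $A_4$ has been the most popular choice
\cite{Ma:2001dn,Altarelli:2005yx,Altarelli:2010gt}. Their predictions usually
rest on a vacuum alignment: the flavon fields must point in prescribed
directions, and an extra sector is added to hold them there.

Ding and Meloni \cite{Ding:2011gt} proposed an $A_4$ model in which all
right-handed leptons are singlets and the symmetry is completely broken in
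both lepton sectors. Three aligned triplet flavons give tri-bimaximal (TB)
mixing and a normal spectrum with $m_1=0$. The angles are corrected at order
$\lambda_c^2\simeq0.05$, where $\lambda_c$ is the Cabibbo angle. The authors
argued that singlet right-handed neutrinos require at least two flavons in the
neutrino sector. They also suggested joining the neutrinos in $\mathbf{1}'$
and $\mathbf{1}''$ into a doublet of $S_4$. The measured value
$\sin\theta_{13}\simeq0.15$ is three times larger than their model expects.

The most predictive later models with $m_1=0$ also rely on alignment, as
Table~\ref{tab:models} shows. The Littlest Seesaw \cite{LS} and the tri-direct
CP model of Ref.~\cite{Ding:2018tuj} have two real parameters. They give
$\sin^2\theta_{12}=0.318$ and $0.336$, about $2.5\sigma$ and more than
$5\sigma$ above the global fits that include the recent JUNO data
\cite{JUNO,NuFIT,Bari,Valencia}. Other solar angles are obtained at modular
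fixed points, with three parameters \cite{Shang:2026,Hao:2026}. The modular
model of Ref.~\cite{Ding:2022nzn} uses six parameters for the whole lepton
sector. Such models assume a minimal K\"ahler potential, which the symmetry
does not enforce \cite{Chen:2019ewa}.

Few predictions are known to hold for arbitrary vacuum expectation values
(VEVs). Abelian symmetries give texture zeros
\cite{Frampton:2002yf,Grimus:2004hf}, and two zeros leave five parameters
unless CP is imposed as well. With two right-handed neutrinos
\cite{Frampton:2002qc}, the maximally restricted textures fail for a normal
spectrum \cite{Barreiros:2018ndn}, which the data now favor. The group $A_4$
can give relations among masses alone \cite{Morisi:2011pt,Chulia:2023}.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{|l|c|c|l|}\hline\hline
Construction & Parameters & Alignment & $\sin^2\theta_{12}$\\ \hline
Ding and Meloni, leading order \cite{Ding:2011gt} & 3 & yes & $1/3$, with $\theta_{13}=0$\\
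Littlest Seesaw \cite{LS} & 2 & yes & $0.318$\\
Tri-direct CP \cite{Ding:2018tuj} & 2 & yes & $0.336$\\
Modular fixed points \cite{Shang:2026,Hao:2026} & 3 & yes & depends on the pattern\\
Two texture zeros \cite{Frampton:2002yf,Grimus:2004hf} & 5 & no & input\\ \hline
This work, general vacuum & 4 & no & input\\
This work, vacuum A & 3 & yes & $0.293\pm0.005$\\
This work, vacuum B & 2 & yes & $0.299$\\ \hline\hline
\end{tabular}
\caption{\label{tab:models}\it Number of real parameters that determine the
neutrino masses and the mixing matrix. The measured value is
$\sin^2\theta_{12}=0.3039\pm0.0055$ \cite{NuFIT}.}
\end{center}
\end{table}

In this paper we keep the singlet assignments of Ref.~\cite{Ding:2011gt},
adopt the $S_4$ doublet suggested there, and drop the third right-handed
neutrino and the alignment. The muon and the two right-handed neutrinos couple
to the same flavon. The main result is a relation between masses and mixing,
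Eq.~(\ref{sumrule}), from which the direction of this flavon cancels. To our
knowledge the relation is new, and no earlier viable model has as few as four
parameters without assuming an alignment, a CP symmetry or a special form of
the kinetic terms. If alignment is allowed, the model reaches the parameter
count of the Littlest Seesaw while agreeing with JUNO.

Several ingredients are borrowed. Right-handed neutrinos in the singlets of
$A_4$ also appear in Ref.~\cite{Frampton:2008ci}. That the mass ratio fixes
the angle between the Yukawa vectors of a heavy Dirac pair is known from
Ref.~\cite{Gavela:2009cd}. Accidental rotational invariance of flavon
couplings is familiar from the indirect models of Ref.~\cite{King:2009ap}.

The plan of the paper is the following. Section 2 defines the model and
derives the sum rule at leading order (LO). Section 3 treats the vacuum.
Section 4 deals with corrections and gives the renormalizable completion.
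Section 5 compares the predictions with the data, and Section 6 concludes.
The group theory is collected in the Appendix.

\section{The structure of the model}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c||c|c||c|c|c|}\hline\hline
Fields & $\ell$ & $e^c$ & $\mu^c$ & $\tau^c$ & $(\nu^c_2,\nu^c_3)$ & $H$ &
$\phi$ & $\chi$ & $E,E^c$ & $F,F^c$ & $N,N^c$\\ \hline
$S_4$ & $\mathbf{3}_1$ & $\mathbf{1}_1$ & $\mathbf{1}_1$ & $\mathbf{1}_2$ &
$\mathbf{2}$ & $\mathbf{1}_1$ & $\mathbf{3}_1$ & $\mathbf{3}_1$ &
$\mathbf{3}_1$ & $\mathbf{3}_2$ & $\mathbf{3}_1$\\ \hline
$Z_2$  & $+$ & $+$ & $-$ & $-$ & $-$ & $+$ & $-$ & $+$ & $+$ & $-$ & $+$\\ \hline
$Z_2'$ & $+$ & $-$ & $+$ & $-$ & $+$ & $+$ & $+$ & $-$ & $+$ & $+$ & $+$\\
\hline\hline
\end{tabular}
\caption{\label{tab:fields}\it Leptons, Higgs doublet, real flavons, and the
messengers of Section 4. All fermions are left-handed Weyl fields.}
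\end{center}
\end{table}

The flavor group is $S_4\times Z_2\times Z_2'$, and the fields are listed in
Table~\ref{tab:fields}. Under $A_4$ the fields $e^c,\mu^c,\tau^c$ are
invariant, while $\nu^c_2\sim\mathbf{1}'$ and $\nu^c_3\sim\mathbf{1}''$. The
model is not supersymmetric. Since $\mathbf{3}_1$ is a real representation, we
take the flavons $\phi$ and $\chi$ to be real scalar fields. Yukawa couplings
and fermion masses are arbitrary complex numbers. Lepton number is broken only
by the Majorana mass $M$ of the right-handed neutrinos.

We denote the VEVs by the same letters as the fields, and write
\begin{equation}
\phi=v_\phi\,n,\qquad \chi=v_\chi\,\hat\chi,\qquad
|n|=|\hat\chi|=1,\qquad n\cdot\hat\chi=\cos\gamma,\qquad\langle H\rangle=v\,.
\end{equation}
The directions $n$ and $\hat\chi$ are arbitrary, provided that they are not
parallel or nearly so.

\subsection{Charged lepton}

Each right-handed charged lepton has one operator of lowest dimension:
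\begin{equation}\label{Ll}
-\mathcal{L}_\ell=\frac{y_e}{\Lambda}\,e^c(\ell\cdot\chi)\tilde H
+\frac{y_\mu}{\Lambda}\,\mu^c(\ell\cdot\phi)\tilde H
+\frac{y_\tau}{\Lambda^2}\,\tau^c\,\ell\cdot(\phi\times\chi)\tilde H+{\rm h.c.}
\end{equation}
The phases of the couplings cancel in
\begin{equation}
m_\ell^\dagger m_\ell=A_e^2\,\hat\chi\hat\chi^T+A_\mu^2\,f_\mu f_\mu^T
+A_\tau^2\,f_\tau f_\tau^T\,,
\end{equation}
where $A_\alpha\propto|y_\alpha|$ and we use the real orthonormal basis
\begin{equation}\label{basis}
f_e=\frac{\hat\chi-n\cos\gamma}{\sin\gamma}\,,\qquad f_\mu=n\,,\qquad
f_\tau=\frac{n\times\hat\chi}{\sin\gamma}\,.
\end{equation}
The couplings are fitted to the three masses, with
$A_e\ll A_\mu<A_\tau$. The vector $f_\tau$ is an exact eigenvector. The other
two eigenvectors differ from $f_e$ and $f_\mu$ by a rotation $\theta_\ell$ with
$\tan2\theta_\ell=A_e^2\sin2\gamma/(A_\mu^2+A_e^2\cos2\gamma)$. Since
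$m_e\simeq A_e\sin\gamma$ and $m_\mu\simeq A_\mu$,
\begin{equation}\label{thetal}
\theta_\ell\simeq\frac{m_e^2}{m_\mu^2}\cot\gamma=2.3\times10^{-5}\cot\gamma\,.
\end{equation}
We neglect this angle, so Eq.~(\ref{basis}) is the flavor basis. The muon
doublet therefore points along $\phi$ in any vacuum. The role of the odd
permutations of $S_4$ is to forbid the symmetric contraction of $\ell$, $\phi$
and $\chi$ in the last term of Eq.~(\ref{Ll}), which would spoil this
property.

\subsection{Neutrino}

The neutrino sector contains only the flavon $\phi$:
\begin{equation}\label{Lnu}
-\mathcal{L}_\nu=\frac{y_\nu}{\Lambda}\left[\nu^c_2(\ell\phi)''
+\nu^c_3(\ell\phi)'\right]H+M\nu^c_2\nu^c_3+{\rm h.c.}
\end{equation}
Let $\omega=e^{2\pi i/3}$ and $u=(n_1,\omega n_2,\omega^2n_3)^T$. The two rows
of the Dirac mass matrix are proportional to $u^\dagger$ and $u^T$, and the
Majorana matrix is off-diagonal. The see-saw formula thus gives
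$m_\nu\propto uu^\dagger+u^*u^T$. After an overall phase is removed,
\begin{equation}\label{R}
m_\nu=\bar m\,R\,,\qquad R={\rm Re}\,(uu^\dagger)
=\frac12\left[3\,{\rm diag}(n_1^2,n_2^2,n_3^2)-nn^T\right],
\end{equation}
with $\bar m=2|y_\nu|^2v^2v_\phi^2/(\Lambda^2|M|)$. The same matrix follows
from $A_4$ alone, because two independent Yukawa couplings would enter only
through their product.

The matrix $R$ is real and positive semi-definite, and ${\rm Tr}\,R=1$. It
annihilates the vector
\begin{equation}
q=(n_2n_3,\;n_3n_1,\;n_1n_2)^T ,
\end{equation}
so one neutrino is massless. The other two masses $m_a\le m_b$ add up to
$\bar m$. The flavor basis is also real. Hence the mixing matrix $U$ is real
orthogonal with non-negative masses: the Dirac phase is $\delta=0$ or $\pi$,
and the two massive neutrinos have the same CP parity.

Now we compute two quantities from Eq.~(\ref{R}):
\begin{equation}\label{traces}
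R_{\mu\mu}=n^TRn=\frac{3\sum_jn_j^4-1}{2}\,,\qquad
{\rm Tr}\,R^2=\frac{9\sum_jn_j^4-6\sum_jn_j^4+1}{4}
=\frac{3\sum_jn_j^4+1}{4}\,.
\end{equation}
They depend on the vacuum through the same invariant. Eliminating it gives
$R_{\mu\mu}=2\,{\rm Tr}\,R^2-1$, and therefore
\begin{equation}\label{general}
\frac{m_aU_{\mu a}^2+m_bU_{\mu b}^2}{m_a+m_b}
=\frac{2(m_a^2+m_b^2)}{(m_a+m_b)^2}-1
=\left(\frac{m_b-m_a}{m_b+m_a}\right)^2 .
\end{equation}
For an inverted spectrum, $(a,b)=(1,2)$, the measured splittings make the
right side $6\times10^{-5}$. The left side exceeds $0.49\,(1-U_{\mu3}^2)$,
which is about $0.2$. The spectrum must thus be normal, and we obtain
\begin{equation}\label{sumrule}
\boxed{\;m_1=0\,,\qquad (m_\nu)_{\mu\mu}=m_2U_{\mu2}^2+m_3U_{\mu3}^2
=\frac{(m_3-m_2)^2}{m_3+m_2}\;}
\end{equation}
It is convenient to define
\begin{equation}
c=\frac{m_3-m_2}{m_3+m_2}\,,\qquad R_{\mu\mu}=c^2 .
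\end{equation}
The sum rule connects two observed facts. An even sharing of $\bar m$ between
the muon flavor and the other two, $R_{\mu\mu}=1/2$, is equivalent to
$m_2/m_3=3-2\sqrt2=0.1716$. The measured ratio is $0.172\pm0.001$.

We next show that the model imposes no further constraint. Take masses
$m_2,m_3>0$ and a real orthogonal $U$, with $U_{\mu1}\neq0$, that obey
Eq.~(\ref{sumrule}). Define
\begin{equation}
R=\frac{U\,{\rm diag}(0,m_2,m_3)\,U^T}{m_2+m_3}\,,\qquad
D=\frac{2R+f_\mu f_\mu^T}{3}\,,
\end{equation}
where $f_\mu$ is the unit vector of the muon flavor. The matrix $D$ is
positive definite, because $f_\mu$ is not orthogonal to the null vector of
$R$. Choose a real orthonormal eigenbasis of $D$, with eigenvalues $p_j$, and
let $n_j$ be the components of $f_\mu$ in it. Within a degenerate eigenspace,
choose the basis so that the $n_j^2$ are equal. The numbers
$t_j=n_j^2/p_j-1$ then satisfy
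\begin{align}
\textstyle\sum_jt_j&=f_\mu^TD^{-1}f_\mu-3=0\,,\nonumber\\
\textstyle\sum_jp_jt_j&=1-{\rm Tr}\,D=0\,,\\
\textstyle\sum_jp_j^2t_j&=f_\mu^TDf_\mu-{\rm Tr}\,D^2
=\tfrac29\left(R_{\mu\mu}+1-2\,{\rm Tr}\,R^2\right)=0\,.\nonumber
\end{align}
The first line follows from $\det(3D-f_\mu f_\mu^T)=\det2R=0$, and the last
from the sum rule. This is a Vandermonde system in the distinct eigenvalues,
so every $t_j$ vanishes. Hence $p_j=n_j^2$, and $R$ has the form (\ref{R}).
Taking $\hat\chi$ in the plane of the electron and muon vectors reproduces
$U$.

The model therefore has exactly four parameters besides the charged lepton
masses. They are $\bar m$, two angles for $n$, and the azimuth of $\hat\chi$
around $n$, and they can be traded for $\Delta m^2_{21}$, $\Delta m^2_{31}$,
$\theta_{12}$ and $\theta_{13}$. In particular, one flavon in the neutrino
sector is enough. The obstruction noted in Ref.~\cite{Ding:2011gt} concerns
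vacua that give TB mixing.

\section{Vacuum alignment}

\subsection{The general vacuum}

The results of Section 2 hold for any scalar potential. We only have to check
that the potential can produce VEVs with no residual symmetry. To this end we
let the flavon mass terms break the flavor group softly, a standard device in
non-supersymmetric models. These terms have dimension two, so they require no
new counterterms for Yukawa couplings or fermion masses.

Write $\Phi=(\phi,\chi)\in\mathbb{R}^6$ and
$V=V_4(\Phi)+\frac12\Phi^TK\Phi$, where $V_4$ is any invariant positive
quartic. Given $\Phi_0\neq0$, choose a symmetric $K$ with
$K\Phi_0=-\nabla V_4(\Phi_0)$, so that $\Phi_0$ is stationary. By homogeneity
the Hessian $\mathcal{H}$ obeys
\begin{equation}
\Phi_0^T\mathcal{H}\,\Phi_0=12V_4(\Phi_0)-4V_4(\Phi_0)>0\,.
\end{equation}
Now add to $K$ a multiple of the projector orthogonal to $\Phi_0$. The point
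remains stationary, and $\mathcal{H}$ is positive definite once the multiple is
large enough. Every configuration is thus a strict local minimum for suitable
soft masses, with no restriction on the couplings between $\phi$ and $\chi$.

\subsection{Two special vacua}

An alignment is optional, but it yields more predictions. In this subsection
only, we make the usual assumption that soft terms acting on aligned fields,
and couplings between different flavon sectors, are small. The most general
renormalizable potential of one real triplet $X$ that is odd under a parity is
\begin{equation}
V_X=-m_X^2|X|^2+\lambda_X|X|^4+\lambda'_X\sum_jX_j^4\,.
\end{equation}
We take $m_X^2,\lambda_X>0$ and all potentials bounded below.

{\it Vacuum A.} Let $\lambda'_\chi>0$. Since
$\sum_j\chi_j^4\ge|\chi|^4/3$, the minima of $V_\chi$ are, up to a symmetry
transformation,
\begin{equation}\label{vacA}
\chi\propto(1,1,1)\,.
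\end{equation}
The direction $n$ is left free. Three parameters remain.

{\it Vacuum B.} Keep Eq.~(\ref{vacA}). Add real fields
$\psi,k,k'\sim\mathbf{3}_1$ and a real doublet $d=(d_1,d_2,d_3)$ with
$\sum_jd_j=0$. Each is odd under a parity of its own. The fields that are odd
under $Z_2$ in Table~\ref{tab:fields} are now odd under the parities of both
$\psi$ and $d$, so no new renormalizable Yukawa coupling is allowed. Apart
from the small cross couplings, the potential is the sum of $V_\chi$ and
\begin{align}
V_1&=V_k-m_d^2|d|^2+\lambda_d|d|^4+\eta|k|^2|d|^2
-\kappa\textstyle\sum_jk_j^2d_j^2\,,\nonumber\\
V_2&=V_{k'}+V_\psi+\kappa'\textstyle\sum_jk_j'^2\psi_j^2\,,\\
V_3&=\tfrac12m_\phi^2|\phi|^2-\mu\textstyle\sum_j\phi_jd_j\psi_j\,,\nonumber
\end{align}
with $\lambda'_k,\lambda'_{k'}<0$ and $\lambda'_\psi,\kappa,\kappa'>0$. The
quartic terms not displayed are counted among the small couplings.

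At fixed $|k|$ and $d$, the function $V_1$ is strictly concave in the
variables $k_j^2$. So $k$ lies on an axis, which we take to be the first. The
last term then maximizes $d_1^2$ at fixed $|d|$, giving $d\propto(2,-1,-1)$.
By the same argument $k'$ lies on an axis, which we take to be the third.
Then $V_2$ is strictly convex in the $\psi_j^2$ and symmetric under
$\psi_1^2\leftrightarrow\psi_2^2$. Its minimum has
\begin{equation}
\psi_1^2=\psi_2^2\,,\qquad
\psi_3^2=\psi_1^2-\frac{\kappa'|k'|^2}{2\lambda'_\psi}\equiv z^2\psi_1^2\,,
\end{equation}
where $z$ can take any value between 0 and 1. We choose
$\psi\propto(1,-1,z)$. Finally $V_3$ gives $\phi_j=\mu d_j\psi_j/m_\phi^2$, so
that
\begin{equation}\label{vacB}
\phi\propto(2,1,-z)\,,\qquad\chi\propto(1,1,1)\,.
\end{equation}
Only the two parameters $\bar m$ and $z$ remain.

The axes and signs above select one of finitely many isolated minima. Small
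cross couplings, including the back-reaction of order $\mu^2/m_\phi^2$, leave
it a local minimum and shift it by a proportionally small amount. To be
negligible at the present experimental precision they should be at most about
$10^{-3}$ of the aligning couplings. Both special vacua were identified by
comparison with the data. Equation~(\ref{sumrule}) depends on neither.

\section{Next to leading order corrections}

The two parities force additional flavons to enter any operator in pairs. This
applies to Yukawa couplings, Majorana masses and kinetic terms alike. There
are therefore no corrections of first order in ${\rm VEV}/\Lambda$, in
contrast with Ref.~\cite{Ding:2011gt}. A generic effective theory has
corrections of second order. We now give a renormalizable completion in which
these and all higher orders leave the sum rule intact. It uses the vector-like
$SU(2)$ singlets of Table~\ref{tab:fields}, of which $E,F$ are charged and $N$
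is neutral. We work to leading order in the electroweak VEV and make no
expansion in the flavons.

\subsection{Charged lepton}

The most general renormalizable couplings are
\begin{align}
-\mathcal{L}={}&y\,(\ell\cdot E^c)\tilde H
+E\cdot\left(M_EE^c+g\,\phi\times F^c+h_\mu\phi\,\mu^c+h_e\chi\,e^c\right)
\nonumber\\
&+F\cdot\left(M_FF^c+g'\phi\times E^c+h_\tau\chi\,\tau^c\right)+{\rm h.c.}
\label{UV}
\end{align}
The light right-handed states span the subspace on which the expressions
multiplying $E$ and $F$ vanish. The Yukawa vector of such a state is $y$ times
its $E^c$ component. Put $\Delta=M_EM_F+gg'v_\phi^2$, and split
$\chi=\chi_\parallel+\chi_\perp$ with respect to $\phi$. For $w\perp\phi$ one
has $\phi\times(\phi\times w)=-v_\phi^2w$. Substitution then shows that the
subspace has the basis
\begin{align}
\tau^c=1:\quad&E^c=\frac{gh_\tau}{\Delta}\,\phi\times\chi\,,&
F^c&=-\frac{h_\tau}{M_F}\chi_\parallel-\frac{h_\tau M_E}{\Delta}\chi_\perp\,,
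\nonumber\\
\mu^c=1:\quad&E^c=-\frac{h_\mu}{M_E}\,\phi\,,&F^c&=0\,,\\
e^c=1:\quad&E^c=-\frac{h_e}{M_E}\chi_\parallel-\frac{h_eM_F}{\Delta}\chi_\perp\,,&
F^c&=\frac{g'h_e}{\Delta}\,\phi\times\chi\,,\nonumber
\end{align}
where in each line the other two singlets vanish.

The first vector is orthogonal to the other two for all complex values of the
couplings. To obtain canonical kinetic terms we normalize the first two
vectors and orthonormalize the third against the second. The tau Yukawa vector
is then exactly parallel to $\phi\times\chi$, and the muon one is exactly
parallel to $\phi$. The electron one has the form $r_ef_e+r_\mu f_\mu$, with
$r_e$ and $r_\mu$ of order $h_e$. The flavor basis is again
Eq.~(\ref{basis}), up to an $e$--$\mu$ rotation of size
$|r_\mu/r_e|\,m_e^2/m_\mu^2$, as in Eq.~(\ref{thetal}).

\subsection{Neutrino}

For the neutral fermions we have
\begin{align}
-\mathcal{L}={}&y_N(\ell\cdot N^c)H+M_N\,N\cdot N^c
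+h_\nu\left[\nu_2^c(N\phi)''+\nu_3^c(N\phi)'\right]+M\nu_2^c\nu_3^c\nonumber\\
&+\tfrac12a\,N\cdot N+\tfrac12a'N^c\cdot N^c+{\rm h.c.}
\end{align}
The second line contains the only other invariant masses that break lepton
number. They vanish at tree level by our assumption. We keep them because
loops proportional to $M$ generate them.

Eliminating $\nu^c_{2,3}$ gives $N$ the Majorana matrix
$X=a\,\mathbf{1}-(2h_\nu^2v_\phi^2/M)R$. The blocks of the remaining
$(N^c,N)$ mass matrix commute, and its inversion yields
\begin{equation}
m_\nu=y_N^2v^2\,X\left(M_N^2-a'X\right)^{-1}.
\end{equation}
For $a=a'=0$ this is exactly proportional to $R$. Together with the previous
subsection, this proves Eq.~(\ref{sumrule}) at tree level to all orders in the
flavons, up to terms of order $m_e^2/m_\mu^2$.

Even for $|a|,|a'|\sim|M|$, the relative corrections are only of order
$|M/h_\nu v_\phi|^2$ and $|h_\nu v_\phi/M_N|^2$. For example,
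$M=10^9$~GeV, $h_\nu v_\phi=10^{11}$~GeV, $M_N=10^{13}$~GeV and $y_N=0.1$ give
$\bar m\simeq0.06$~eV, with corrections of order $10^{-4}$.

We only estimate the remaining loop effects. Threshold corrections are of
order $({\rm coupling})^2/16\pi^2$, about $10^{-4}$ for couplings of $0.1$.
Flavor-dependent running in the Standard Model is of order $10^{-5}$. Both are
far below the experimental errors.

\section{Phenomenological implications}

As input we use the NuFIT 7.0 values for normal ordering, in the variant
``with ATM-IC23'' \cite{NuFIT}, with symmetrized errors:
\begin{align}
\sin^2\theta_{12}&=0.3039\pm0.0055\,,&
\Delta m^2_{21}&=(7.451\pm0.070)\times10^{-5}\,{\rm eV}^2,\nonumber\\
\sin^2\theta_{13}&=0.02240\pm0.00055\,,&
\Delta m^2_{31}&=(2.514\pm0.015)\times10^{-3}\,{\rm eV}^2.
\end{align}
They give $m_2=8.632$~meV, $m_3=50.14$~meV, $c=0.70626$ and
$\rho\equiv m_2/m_3=0.1722\pm0.0010$.

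\subsection{Atmospheric angle and absolute masses}

In the standard parametrization, the sum rule reads
\begin{equation}
c_{13}^2s_{23}^2+\rho\,(c_{12}c_{23}-s_{12}s_{13}s_{23}\cos\delta)^2
=\frac{(1-\rho)^2}{1+\rho}\,,\qquad\cos\delta=\pm1\,.
\end{equation}
With the central values it becomes
$s_{23}^2=0.5412+0.0276\,s_{23}c_{23}\cos\delta$. Thus, in any vacuum,
\begin{equation}\label{t23}
\sin^2\theta_{23}=0.527\pm0.003\quad(\delta=\pi)\,,\qquad
\sin^2\theta_{23}=0.555\pm0.003\quad(\delta=0)\,.
\end{equation}
The error comes mainly from $\rho$, since
$\partial s_{23}^2/\partial\rho\simeq-2.7$. The value $\delta=0$ is disfavored
at $3.2\sigma$ in Ref.~\cite{Valencia}, so the data select the first solution.
Its atmospheric angle lies in all three $1\sigma$ ranges of
Table~\ref{tab:fit}. The second NuFIT variant, with tabulated atmospheric
data, is less favorable: its range is $0.465$--$0.505$ at $1\sigma$ and
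$0.442$--$0.579$ at $3\sigma$.

Because the CP parities are equal, the two contributions to neutrinoless
double-$\beta$ decay add:
\begin{equation}
|m_{ee}|=m_2s_{12}^2c_{13}^2+m_3s_{13}^2=3.69\pm0.06~{\rm meV}\,,\qquad
\sum_im_i=58.8\pm0.2~{\rm meV}\,.
\end{equation}

\subsection{Solar angle}

In vacuum A the solar angle is predicted as well. Define
\begin{equation}
s=n_1+n_2+n_3\,,\qquad\sigma=n_1n_2+n_2n_3+n_3n_1\,,\qquad b=3|q|^2 .
\end{equation}
For a unit vector $n$ these obey
\begin{align}
s^2&=1+2\sigma\,,& 6s\,n_1n_2n_3&=3\sigma^2-b\,,\nonumber\\
\textstyle\sum_jn_j^3&=s(1-\sigma)+3n_1n_2n_3\,,&
\textstyle\sum_jn_j^4&=1-\tfrac23b\,.
\end{align}
The last identity and Eq.~(\ref{traces}) give $b=1-c^2$, so $b$ is fixed by
the mass ratio. The electron vector has components
$(f_e)_j=(1-sn_j)/\sqrt{2(1-\sigma)}$. It follows that
\begin{align}
U_{e1}^2&=\frac{(f_e\cdot q)^2}{|q|^2}
=\frac{3\,(b+2\sigma-3\sigma^2)^2}{8b\,(1-\sigma)}\,,\label{Ue1}\\
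R_{ee}&=\frac32\sum_jn_j^2(f_e)_j^2
=\frac{3\sigma^2+b\,(1-4\sigma)}{4(1-\sigma)}\,.
\end{align}
The nonzero eigenvalues of $R$ are $(1\mp c)/2$. Hence, for each flavor
$\alpha$,
\begin{equation}\label{Ua3}
U_{\alpha3}^2=\frac1c\left[R_{\alpha\alpha}
-\frac{1-c}{2}\left(1-U_{\alpha1}^2\right)\right].
\end{equation}
Both $s_{13}^2=U_{e3}^2$ and $s_{12}^2=1-U_{e1}^2/c_{13}^2$ are now functions
of $\sigma$ alone. For the measured $b=0.50120$,
\begin{equation}
\begin{array}{c|ccc}
\sigma&0.264&0.266&0.268\\ \hline
\sin^2\theta_{13}&0.02129&0.02180&0.02232\\
\sin^2\theta_{12}&0.3014&0.2977&0.2941
\end{array}
\end{equation}
On this branch
\begin{equation}\label{t12}
\sin^2\theta_{12}\simeq0.2963-7.1\,(\sin^2\theta_{13}-0.0220)=0.293\pm0.005\,,
\end{equation}
where $\theta_{13}$ contributes $0.004$ to the error and the mass ratio
$0.002$. The difference from the measured value is $1.5\sigma$, with errors
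combined in quadrature.

\subsection{Numerical results}

In vacuum B every dimensionless observable is an explicit function of $z$.
Equation~(\ref{vacB}) gives
\begin{equation}
\sigma=\frac{2-3z}{5+z^2}\,,\qquad b=\frac{3(4+5z^2)}{(5+z^2)^2}\,,\qquad
U_{\mu1}^2=\frac{(n\cdot q)^2}{|q|^2}=\frac{36z^2}{(5+z^2)(4+5z^2)}\,.
\end{equation}
We take $z=0.22$ and $m_3=50.2$~meV. Direct substitution gives
\begin{align}
\sigma&=0.265431\,,& b&=0.499326\,,& c&=0.707583\,,\nonumber\\
U_{e1}^2&=0.685486\,,& R_{ee}&=0.061444\,,& U_{\mu1}^2&=0.081362\,.
\end{align}
The angles follow from Eq.~(\ref{Ua3}) with $R_{\mu\mu}=c^2$, and
$\Delta m^2_{21}/\Delta m^2_{31}=(1-c)^2/(1+c)^2=0.029325$. The value of
$U_{\mu1}^2$ equals $(s_{12}c_{23}-c_{12}s_{23}s_{13})^2$, which shows that
$\delta=\pi$. At this point $|m_{ee}|=3.61$~meV.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}\hline\hline
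&Vacuum B&Ref.~\cite{NuFIT}&Ref.~\cite{Valencia}&Ref.~\cite{Bari}\\ \hline
$\sin^2\theta_{12}$&0.2992&0.2984--0.3093&0.2977--0.3090&0.2993--0.3104\\
$\sin^2\theta_{13}/10^{-2}$&2.185&2.183--2.292&2.157--2.266&2.162--2.273\\
$\sin^2\theta_{23}$&0.529&0.465--0.556&0.522--0.563&0.470--0.538\\
$\delta$ (degrees)&180&169--231&174--216&189--242\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$&7.390&7.382--7.522&7.35--7.49&7.386--7.538\\
$\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$&2.520&2.499--2.529&2.492--2.522&2.496--2.523\\
\hline\hline
\end{tabular}
\caption{\label{tab:fit}\it The two-parameter vacuum and the quoted $1\sigma$
ranges of three global fits for normal ordering.}
\end{center}
\end{table}

Table~\ref{tab:fit} collects the results. All six values lie in the $1\sigma$
ranges of Refs.~\cite{NuFIT,Valencia}. In the fit of Ref.~\cite{Bari} the
solar angle is at the edge of the range, and $\delta=\pi$ is $1.4\sigma$ from
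the best fit. These are comparisons with one-dimensional intervals and ignore
correlations.

\section{Conclusion and discussion}

We have shown that a completely broken flavor symmetry, with right-handed
leptons in singlets of $A_4$, can predict a mixing angle without any vacuum
alignment. Two real triplets replace the three complex triplets, the singlet
and the driving sector of Ref.~\cite{Ding:2011gt}, and only one of them couples
to neutrinos. The spectrum is normal with $m_1=0$, lepton mixing conserves CP,
and Eq.~(\ref{sumrule}) fixes $\theta_{23}$. We proved that these are the only
constraints, and that a renormalizable completion preserves them at tree level
to all orders in the flavons. The estimated theoretical error is about
$10^{-4}$, compared with $\lambda_c^2$ in Ref.~\cite{Ding:2011gt}. With
alignment, two parameters account for all six oscillation observables.

Some features of the earlier model are not retained. The charged lepton masses
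are fitted, and their hierarchy is not explained. A Froggatt--Nielsen symmetry
\cite{Froggatt:1978nt} acting on $e^c$ and $\mu^c$ could supply it, since it
would only rescale the first two terms of Eq.~(\ref{Ll}). The ordering of the
couplings is an assumption: if the lepton that couples to $\phi$ alone were the
tau, $\theta_{23}$ would be reflected to $\sin^2\theta_{23}=0.445$ for
$\delta=\pi$ and $0.473$ for $\delta=0$. We have not studied leptogenesis.
Charged lepton flavor violation is unobservable, because all new states are
heavy and there are no sleptons.

The model will be tested directly. A discovery of CP violation in
oscillations, an inverted spectrum, or a value of $\theta_{23}$ incompatible
with Eq.~(\ref{t23}) would exclude it in every vacuum. More JUNO data will test
the two special vacua through the solar angle and the ratio of the mass
splittings.

\section*{Appendix: The discrete group $S_4$}

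The triplet $\mathbf{3}_1$ is generated by the real transformations
\begin{equation}
S:\alpha\to(\alpha_1,-\alpha_2,-\alpha_3)\,,\quad
T:\alpha\to(\alpha_2,\alpha_3,\alpha_1)\,,\quad
P:\alpha\to(\alpha_1,\alpha_3,\alpha_2)\,.
\end{equation}
The elements $S$ and $T$ generate $A_4$. The singlet $\mathbf{1}_2$ is the
determinant of this representation, and
$\mathbf{3}_2=\mathbf{3}_1\otimes\mathbf{1}_2$. For two triplets of the same
type,
$\mathbf{3}\otimes\mathbf{3}=\mathbf{1}_1\oplus\mathbf{2}\oplus
\mathbf{3}_1\oplus\mathbf{3}_2$, with
\begin{align}
\mathbf{1}_1:\quad&\alpha\cdot\beta\,,\nonumber\\
\mathbf{2}:\quad&(\alpha\beta)'=\alpha_1\beta_1+\omega\alpha_2\beta_2
+\omega^2\alpha_3\beta_3\,,\quad
(\alpha\beta)''=\alpha_1\beta_1+\omega^2\alpha_2\beta_2
+\omega\alpha_3\beta_3\,,\nonumber\\
\mathbf{3}_1:\quad&(\alpha_2\beta_3+\alpha_3\beta_2,\;
\alpha_3\beta_1+\alpha_1\beta_3,\;\alpha_1\beta_2+\alpha_2\beta_1)\,,\\
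\mathbf{3}_2:\quad&\alpha\times\beta\,.\nonumber
\end{align}
In $\mathbf{3}_1\otimes\mathbf{3}_2$ the dot product is a $\mathbf{1}_2$ and
the cross product is a $\mathbf{3}_1$.

A doublet $(x',x'')$ is invariant under $S$, goes to
$(\omega^2x',\omega x'')$ under $T$, and has its components exchanged by $P$.
It decomposes as $\mathbf{1}'\oplus\mathbf{1}''$ under $A_4$, and the invariant
of two doublets is $x'y''+x''y'$. Equivalently, a real doublet is a triple
$(d_1,d_2,d_3)$ with zero sum, invariant under $S$ and permuted by $T$ and $P$.

\end{document}
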